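\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[height=23cm,width=16cm,centering]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gL}{\Lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\lot}{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
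\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{quest}[theorem]{Question}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Derived equivalence of cluster-tilted algebras]{Derived equivalence of cluster-tilted algebras and conjugacy of Coxeter twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a cluster-tilted algebra we attach an autoequivalence of the perfect derived category of its Ginzburg dg algebra, the \emph{Coxeter twist}. We prove that two cluster-tilted algebras, of arbitrary types, are derived equivalent if and only if their quivers are mutation equivalent and their Coxeter twists are conjugate. The theorem also covers Jacobian algebras of marked surfaces with boundary and punctures. It rests on a lifting theorem for tilting complexes, valid in algebraic $2$-Calabi-Yau categories. In Dynkin type the invariant is the conjugacy class of an explicit braid.
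\end{abstract}

\maketitle

\section*{Introduction}

Cluster-tilted algebras~\cite{BMR} are the endomorphism algebras of the cluster-tilting objects in the cluster category of an acyclic quiver~\cite{BMRRT}. There is one of them, $\gL_Q$, for each quiver $Q$ that can be mutated to an acyclic one. Together with the Jacobian algebras of triangulated surfaces~\cite{Labardini}, they are the basic examples of $2$-Calabi-Yau tilted algebras. A mutation changes the module category of such an algebra only slightly, but it often changes the derived category. This raises the problem of deciding when two of these algebras are derived equivalent.

The problem has been studied one mutation class at a time. It was solved by Buan and Vatne in type $A$~\cite{BV}, by Bastian in type $\tilde A$~\cite{Bastian}, and by Bastian, Holm and Ladkani in type $E$~\cite{BHLE}. Surfaces without punctures, treated by Ladkani, give gentle algebras, for which a complete derived invariant is now available~\cite{APS}. In type $D_n$, Bastian, Holm and Ladkani~\cite{BHL} found standard forms and separated them for $n \leq 14$. They also showed that for larger $n$ the bilinear form of the Cartan matrix does not separate them. For a general acyclic quiver it was not known, as far as we are aware, whether derived equivalent cluster-tilted algebras must come from the same cluster category.

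In this paper we give a criterion that holds in all types. Let $\gG_Q$ be the Ginzburg dg algebra with $H^0\gG_Q=\gL_Q$. By a theorem of Keller and Yang~\cite{KY}, the category $\per\gG_Q$ depends only on the mutation class of $Q$. The kernel of $\gG_Q\to\gL_Q$ turns out to be an invertible bimodule, so it defines an autoequivalence $J_Q$ of $\per\gG_Q$, which we call the \emph{Coxeter twist}. Our main result, Theorem~\ref{t:main}, states that
\begin{quote}
\emph{$\gL_Q$ and $\gL_{Q'}$ are derived equivalent if and only if $Q$ and $Q'$ are mutation equivalent and $J_Q$ and $J_{Q'}$ are conjugate.}
\end{quote}
It also identifies the cluster-tilted algebras inside the derived equivalence class of $\gL_Q$: they are exactly the basic algebras of Gorenstein dimension at most one. Both statements hold as well for surfaces with boundary and any number of punctures.

The Coxeter twist can be written down. For an acyclic quiver it is the product of the spherical twists at the vertices, and a mutation either conjugates it by a spherical twist or multiplies it by one (Theorem~\ref{t:rule}). From this we obtain an integer derived invariant, and we deduce that a single mutation preserves the derived equivalence class if and only if it is a good mutation (Theorem~\ref{t:good}). This was known in Dynkin type from a case by case analysis~\cite{BHLE,BHL}; we prove it for all cluster-tilted algebras, including the wild ones. In Dynkin type the Coxeter twist is an element of the Artin braid group. Derived equivalence then becomes a conjugacy problem in that group, and the derived autoequivalences are described by a centralizer (Theorem~\ref{t:dynkin}).

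All this follows from Theorem~\ref{t:lift}, which lifts tilting complexes over a $2$-Calabi-Yau tilted algebra to cluster-tilting objects. The closest earlier result is due to August~\cite{August}, who determined the derived equivalence classes of certain symmetric stable endomorphism algebras, such as contraction algebras, under a finiteness assumption. In the opposite direction, derived equivalences between $2$-Calabi-Yau tilted algebras are constructed in~\cite{Ladkani10,Ladkani16,Kortegaard}. Cluster-tilted algebras are rarely self-injective, and they do not form a class closed under derived equivalence; for the gentle ones the closure is described in~\cite{BB}. Hanihara and Iyama~\cite{HI} pass from silting objects over a smooth dg algebra to silting objects over its Calabi-Yau completion by extending scalars. This applies to $\gL_Q$ when it is hereditary, but otherwise $\gL_Q$ has infinite global dimension. We use instead a step by step lifting in the spirit of~\cite{Rickard91,ADS}. The new ingredient is that $\gL_Q$ sits in $\gG_Q$ like a divisor in a Calabi-Yau threefold. An adjunction formula (Proposition~\ref{p:adjunction}) expresses the obstructions to lifting through the Serre functor of $\gL_Q$, and a bound on the Gorenstein dimension makes them vanish.

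Section~\ref{s:prelim} fixes notation and states the known results that we use. Section~\ref{s:results} contains the statements of the theorems, an example and an open question. The adjunction formula is proved in Section~\ref{s:adjunction}, and the lifting theorem and the main theorem in Section~\ref{s:lifting}. Section~\ref{s:mutation} deals with mutations, and Section~\ref{s:finite} with finite type and braids.

\section{Preliminaries}\label{s:prelim}

We work over an algebraically closed field $K$ and write $D=\Hom_K(-,K)$. Categories and functors are $K$-linear and modules are right modules. Algebras, other than dg algebras, are finite-dimensional and basic. Silting, tilting and cluster-tilting objects are basic and are considered up to isomorphism. The \emph{fibre} of a morphism is its cone shifted by $[-1]$.

\subsection{Silting objects and Gorenstein algebras}

For objects of a Hom-finite Krull-Schmidt triangulated category, write $X\geq Y$ if $\Hom(X,Y[m])=0$ for all $m>0$. An object $X$ is \emph{silting} if $X\geq X$ and $X$ generates the category as a thick subcategory. It is \emph{tilting} if in addition $\Hom(X,X[m])=0$ for $m<0$.

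We use the following facts from~\cite{AI}; see also~\cite[\S3.1]{AMY}. Let $X$ be silting. Then $X\geq Y$ if and only if $Y\in\add X*\dots*\add X[l]$ for some $l \geq 0$. In particular $Z\geq X\geq Y$ implies $Z\geq Y$. The subcategory
\[
\cF_X=\add X*\add X[1]
\]
is closed under direct summands. If $Y$ is silting too, then the conditions $X\geq Y\geq X[1]$, $Y\in\cF_X$ and $X[1]\in\cF_Y$ are equivalent.

The algebras derived equivalent to $\gL$ are the endomorphism algebras of the tilting objects of $\per\gL$, the \emph{tilting complexes}~\cite{Rickard89}. We call $\gL$ \emph{$1$-Gorenstein} if the projective dimension of $D\gL$ and the injective dimension of $\gL$ are at most one. In that case $\nu=-\lot_\gL D\gL$ is an autoequivalence of $\cD(\gL)$ and of $\per\gL$. We have $D\Hom(U,Y)\simeq\Hom(Y,\nu U)$ for perfect $U$. Put
\[
\omega=\nu^{-1}[2].
\]

\begin{lemma}\label{l:gor}
Let $\gL$ be $1$-Gorenstein and let $U\in\per\gL$ be silting. Then $U[1]\geq\omega U\geq U[2]$ if and only if $U$ is tilting and $\End(U)$ is $1$-Gorenstein.
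\end{lemma}
\begin{proof}
We have $\Hom(\omega U,U[2+m])\simeq D\Hom(U,U[-m])$, so $\omega U\geq U[2]$ says that $U$ is tilting. Assume this and let $B=\End(U)$. The derived equivalence sending $U$ to $B$ sends $\nu U$ to $DB$. Since $U$ and $\nu U$ generate the same thick subcategory, $DB$ has finite projective dimension and $B$ has finite injective dimension. Both dimensions then equal the largest $m$ with $\Ext^m_B(DB,B)\neq0$. Finally, $U[1]\geq\omega U$ says that $\Hom(\nu U,U[m])=0$ for $m\geq2$.
\end{proof}

A tilting complex as in the lemma will be called \emph{admissible}.

\subsection{$2$-Calabi-Yau tilted algebras}\label{s:cy}

Let $\cC$ be an algebraic, Hom-finite, Krull-Schmidt triangulated category with bifunctorial isomorphisms $\Hom(X,Y[2])\simeq D\Hom(Y,X)$. An object $T$ is \emph{cluster-tilting} if $\add T=\{Y:\Hom(T,Y[1])=0\}$, and $\gL_T=\End(T)$ is then called \emph{$2$-Calabi-Yau tilted}. We need two facts.
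\begin{itemize}
\item[(C1)] $\cC=\add T*\add T[1]$, and $\gL_T$ is $1$-Gorenstein~\cite{KR}.
\item[(C2)] An object $T'$ with $\Hom(T',T'[1])=0$ and with as many non-isomorphic indecomposable summands as $T$ is cluster-tilting. Sending $T'$, with triangle $T_1\to T_0\to T'$ as in (C1), to the complex $\Hom(T,T_1)\to\Hom(T,T_0)$ is a bijection from the cluster-tilting objects to the silting objects in $\cF_{\gL_T}$ \cite[Theorems 4.1 and 4.7]{AIR}.
\end{itemize}

Fix a dg enhancement of $\cC$ and let $E$ be the dg endomorphism algebra of $T$. We identify $\cC$ with $\per E$ and $T$ with $E$~\cite{Keller94}. Thus $H^0E=\gL_T$, $H^1E=0$, and $H^2E\simeq D\gL_T$ as a bimodule. Let $\gG_T=\tau_{\leq0}E$, a dg subalgebra of $E$.

\begin{dfn}
Let $\gG$ be a dg algebra concentrated in non-positive degrees, let $\gL=H^0\gG$, and let $I$ be the kernel of $\gG\to\gL$. The \emph{Coxeter twist} of $\gG$ is the functor $J=-\lot_\gG I$ on $\cD(\gG)$. A silting object $X\in\per\gG$ is \emph{admissible} if
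\[
X[1]\geq JX\geq X[2].
\]
We write $i^*=-\lot_\gG\gL$, and $i_*$ for its right adjoint, the restriction functor.
\end{dfn}

These notions are invariant under quasi-isomorphisms. For $\gG=\gG_T$ we write $J_T$ for the twist, and $\pi=-\lot_\gG E\colon\per\gG\to\cC$.

\subsection{Ginzburg dg algebras}\label{s:ginzburg}

A quiver is \emph{of acyclic type} if it is mutation equivalent to an acyclic quiver. It is \emph{of surface type} if it is the quiver of a triangulation of a marked surface with non-empty boundary, possibly with punctures. We exclude the torus with one boundary component and a single marked point, whose mutation class consists of one quiver. In surface type we take $K=\mathbb{C}$, as in~\cite{GLS}.

A quiver $Q$ of either type has exactly one non-degenerate potential up to right equivalence; see~\cite{DWZ} and~\cite[\S8]{GLS}. Let $\gG_Q$ be its complete Ginzburg dg algebra, $J_Q$ the Coxeter twist, and $\gL_Q=H^0\gG_Q$. The algebra $\gL_Q$ is finite-dimensional and has quiver $Q$. In acyclic type it is the cluster-tilted algebra~\cite{BIRS}, and in surface type it is the Jacobian algebra of~\cite{Labardini}. Let $P_1,\dots,P_n$ be the indecomposable summands of $\gG_Q$ and $S_1,\dots,S_n$ the simple modules. As in~\cite{BHL}, an arrow $j\to k$ gives a map $P_k\to P_j$ and a class in $\Ext^1(S_j,S_k)$. A silting object of $\per\gG_Q$ is \emph{reachable} if it arises from $\gG_Q$ by iterated left and right mutations at indecomposable summands.
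\begin{itemize}
\item[(G1)] The category $\cD_\fd(\gG_Q)$ of dg modules with finite-dimensional total cohomology is $3$-Calabi-Yau and lies in $\per\gG_Q$~\cite{Keller11,KY}. The quotient $\cC_Q=\per\gG_Q/\cD_\fd(\gG_Q)$ is a category as in Section~\ref{s:cy}, and the image $T$ of $\gG_Q$ is cluster-tilting. The map $H^m\gG_Q\to\Hom(T,T[m])$ is bijective for $m\leq0$; see~\cite{Amiot} and~\cite[\S5]{IY}. So, with the dg quotient as enhancement, $\gG_Q\to\gG_T$ is a quasi-isomorphism.
\item[(G2)] The left and the right mutation of the silting object $\gG_Q$ at $P_k$ have dg endomorphism algebra quasi-isomorphic to $\gG_{\mu_kQ}$. They give equivalences $\cD(\gG_{\mu_kQ})\to\cD(\gG_Q)$, and their image in $\cC_Q$ is the mutation of $T$~\cite{KY}.
\item[(G3)] Every cluster-tilting object of $\cC_Q$ is an iterated mutation of $T$. See~\cite{BMRRT} for acyclic type and~\cite{QZ,Yurikusa} for surface type.
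\end{itemize}

\begin{lemma}\label{l:rigid}
Let $T'$ be cluster-tilting in $\cC_Q$ and let $Q'$ be the quiver of $\gL_{T'}$. Then $Q'$ is mutation equivalent to $Q$, and $\gG_{T'}$ is quasi-isomorphic to $\gG_{Q'}$, compatibly with the vertices.
\end{lemma}
\begin{proof}
By (G2) and (G3), $T'=\pi X$ for a reachable $X$, and $\REnd(X)\simeq\gG_{Q''}$ for an iterated mutation $Q''$ of $Q$. The equivalence given by $X$ preserves $\cD_\fd$. So (G1), applied to $Q''$, shows that $\pi$ induces a quasi-isomorphism $\tau_{\leq0}\REnd(X)\to\gG_{T'}$. Taking $H^0$ gives $Q''=Q'$.
\end{proof}

\subsection{Spherical twists and good mutations}\label{s:twists}

Each $S_k$ is a $3$-spherical object. Let $t_k$ be the autoequivalence of $\per\gG_Q$ defined by the triangle
\begin{equation}\label{e:twist}
t_kM\to M\to D\RHom(M,S_k)\otimes_KS_k\to t_kM[1].
\end{equation}
It is the inverse of the twist of~\cite{ST}. Fix $k$, put $X=\gG_Q$, and let $X^{(m)}$, $m\in\bZ$, be the $m$-fold left mutation of $X$ at the $k$-th summand. Thus $X^{(m)}\geq X^{(m+1)}\geq X^{(m)}[1]$. The two equivalences in (G2) differ by $t_k$~\cite[\S7]{Keller12}, so that
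\begin{equation}\label{e:square}
t_kX^{(m)}\simeq X^{(m+2)}.
\end{equation}

The complexes $i^*X^{(1)}$ and $i^*X^{(-1)}$ are those denoted by $T_k^-(\gL_Q)$ and $T_k^+(\gL_Q)$ in~\cite[\S1.3]{BHL}. Following~\cite{Ladkani10,BHL}, we call the mutation of $Q$ at $k$ \emph{good} if one of them is a tilting complex with endomorphism algebra $\gL_{\mu_kQ}$.

\begin{notat}
For triangle autoequivalences $F,F'$ of $\per\gG_Q$ we write $F\equiv F'$ if they agree, up to isomorphism, on each indecomposable summand of some reachable silting object. Since equivalences commute with mutation, they then agree on the summands of all reachable silting objects.
\end{notat}

\section{Main results}\label{s:results}

\subsection{Lifting tilting complexes}

\begin{theorem}\label{t:lift}
Let $T$ be a cluster-tilting object in a category $\cC$ as in Section~\ref{s:cy}.
\begin{enumerate}
\item $J_T$ is an autoequivalence of $\per\gG_T$, and $i^*J_T\simeq\nu^{-1}[2]\circ i^*$.
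\item The functor $i^*$ gives a bijection from the admissible silting objects of $\per\gG_T$ to the tilting complexes over $\gL_T$ whose endomorphism algebra is $1$-Gorenstein.
\item If $X\in\per\gG_T$ is admissible, then $T'=\pi X$ is cluster-tilting in $\cC$, and $i^*$ and $\pi$ induce isomorphisms
\[
\End(i^*X)\xleftarrow{\ \sim\ }\End(X)\xrightarrow{\ \sim\ }\gL_{T'}.
\]
Moreover, there is a triangle equivalence $F\colon\per\gG_{T'}\to\per\gG_T$ with $F\gG_{T'}\simeq X$ and $FJ_{T'}\simeq J_TF$.
\end{enumerate}
\end{theorem}

By (a), $J_T$ acts on $K_0(\per\gG_T)=K_0(\per\gL_T)$ as minus the inverse of the Coxeter transformation, which explains its name. Parts (b) and (c), together with (C1), give the following.

\begin{cor}\label{c:closed}
For an algebra $B$ derived equivalent to $\gL_T$, the following are equivalent:
\begin{enumerate}
\item $B$ is $1$-Gorenstein;
\item $B$ is $2$-Calabi-Yau tilted;
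\item $B\simeq\gL_{T'}$ for a cluster-tilting object $T'$ of the same category $\cC$.
\end{enumerate}
\end{cor}

\subsection{A complete derived invariant}

\begin{theorem}\label{t:main}
Let $Q$ and $Q'$ be quivers of acyclic type or of surface type. The following are equivalent:
\begin{enumerate}
\item $\gL_Q$ and $\gL_{Q'}$ are derived equivalent;
\item there is a triangle equivalence $F\colon\per\gG_{Q'}\to\per\gG_Q$ with $FJ_{Q'}\simeq J_QF$;
\item $Q$ and $Q'$ are mutation equivalent and, when $\per\gG_{Q'}$ is identified with $\per\gG_Q$ along a sequence of mutations, $J_Q$ and $J_{Q'}$ are conjugate in the group of triangle autoequivalences.
\end{enumerate}
Moreover, an algebra derived equivalent to $\gL_Q$ is $1$-Gorenstein if and only if it is isomorphic to $\gL_{Q''}$ for a quiver $Q''$ mutation equivalent to $Q$.
\end{theorem}

In particular, derived equivalent cluster-tilted algebras have equivalent cluster categories. Likewise, in surface type, a $1$-Gorenstein algebra derived equivalent to the Jacobian algebra of a triangulation is the Jacobian algebra of a triangulation of the same marked surface.

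\subsection{The Coxeter twist under mutation}

For a vertex $k$ of $Q$, let $S'_k$ be the simple $\gL_{\mu_kQ}$-module at $k$. Define $u,v\in\{0,1\}$ by
\begin{equation}\label{e:uv}
u=1\iff\Hom(S'_k,\gL_{\mu_kQ})\neq0,\qquad
v=1\iff\Hom(D\gL_Q,S_k)\neq0.
\end{equation}

\begin{theorem}\label{t:rule}
Let $Q$ be of acyclic type or of surface type.
\begin{enumerate}
\item If $Q$ is acyclic and numbered so that $j>k$ for all arrows $j\to k$, then $J_Q\equiv t_1t_2\cdots t_n$.
\item Identify $\per\gG_{\mu_kQ}$ with $\per\gG_Q$ by the left mutation at $k$. Then
\[
J_{\mu_kQ}\equiv t_k^{\,u}\,J_Q\,t_k^{-v}.
\]
The twists $t'_j$ of $\mu_kQ$ satisfy $t'_j\equiv t_kt_jt_k^{-1}$ if $Q$ has an arrow $j\to k$, and $t'_j\equiv t_j$ otherwise.
\end{enumerate}
\end{theorem}

The rule for the $t'_j$ is known~\cite{KY,GM} and is included for convenience. In acyclic type, the theorem writes $J_Q$ as a word in spherical twists. The exponent sum of this word is a derived invariant.

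\begin{theorem}\label{t:good}
There is a unique integer-valued function $e$ on the quivers of acyclic type such that $e(Q)$ is the number of vertices when $Q$ is acyclic, and $e(\mu_kQ)=e(Q)+u-v$. If $\gL_Q$ and $\gL_{Q'}$ are derived equivalent, then $e(Q)=e(Q')$. For every cluster-tilted algebra $\gL_Q$ and every vertex $k$, the following are equivalent:
\begin{enumerate}
\item $\gL_Q$ and $\gL_{\mu_kQ}$ are derived equivalent;
\item $u=v$;
\item the mutation of $Q$ at $k$ is good.
\end{enumerate}
\end{theorem}

\subsection{Finite type}

Good mutations do not generate derived equivalence, already in type $D_6$~\cite{BHL}. The next result gives moves that do. Let $C_T$ be the Cartan matrix of $\gL_T$, whose $(j,l)$ entry is the dimension of the space of maps from the $l$-th to the $j$-th summand of $T$. Let $G_{T,T'}$ be the matrix whose rows are the indices $[T_0]-[T_1]\in K_0(\add T)$ of the indecomposable summands of $T'$, taken from triangles as in (C2). Write
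\[
T\rightsquigarrow T'\qquad\text{if}\qquad G_{T,T'}\,C_T\,G_{T,T'}^{\mathrm{tr}}=C_{T'}.
\]

\begin{theorem}\label{t:finite}
Suppose that $\cC$ has only finitely many cluster-tilting objects. A $1$-Gorenstein algebra $B$ is derived equivalent to $\gL_T$ if and only if there is a chain $T\rightsquigarrow\dots\rightsquigarrow T'$ of cluster-tilting objects with $\gL_{T'}\simeq B$.
\end{theorem}

Now let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$. Let $\Br_\Delta$ be its Artin braid group, with standard generators $\sigma_j$.

\begin{alg}[Coxeter braid]\label{a:braid}
The input is a sequence of mutations leading from an orientation of $\Delta$ to a quiver $Q$.
\begin{itemize}
\item[1.] Number the vertices of the orientation as in Theorem~\ref{t:rule}(a). Set $s_j=\sigma_j$ and $\beta=\sigma_1\cdots\sigma_n$.
\item[2.] At a mutation at $k$, compute $u,v$ from~\eqref{e:uv} and replace $\beta$ by $s_k^u\beta s_k^{-v}$. For each arrow $j\to k$ of the quiver before the mutation, replace $s_j$ by $s_ks_js_k^{-1}$.
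\end{itemize}
The output $\beta_Q\in\Br_\Delta$ is the final value of $\beta$.
\end{alg}

Let $\cG$ be the group of triangle autoequivalences of $\per\gG_Q$ modulo $\equiv$. We shall see in Section~\ref{s:braids} that it contains $\Br_\Delta$, and is generated by $\Br_\Delta$, the shift and diagram automorphisms.

\begin{theorem}\label{t:dynkin}
Let $Q$ and $Q'$ be mutation equivalent to orientations of $\Delta$.
\begin{enumerate}
\item $\gL_Q$ and $\gL_{Q'}$ are derived equivalent if and only if $\beta_Q$ and $\beta_{Q'}$ are conjugate in $\Br_\Delta\rtimes\Aut(\Delta)$.
\item The group of triangle autoequivalences of $\per\gL_Q$ maps onto the centralizer of $\beta_Q$ in $\cG$. The kernel consists of the autoequivalences which fix each indecomposable projective module up to isomorphism.
\end{enumerate}
\end{theorem}

The conjugacy problem in $\Br_\Delta$ is solvable~\cite{BS}. So each of Theorems~\ref{t:finite} and~\ref{t:dynkin} gives a procedure that decides derived equivalence in every Dynkin type.

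\begin{example}
Take the quiver of type $D_4$ with arrows $1\to0$, $2\to0$, $0\to3$. Mutation at $0$ gives two triangles with a common arrow, and a further mutation at $1$ gives the oriented $4$-cycle. Both steps have $u=1$ and $v=0$. The three braids are
\[
\sigma_3\sigma_0\sigma_1\sigma_2,\qquad
\sigma_0\sigma_3\sigma_0\sigma_1\sigma_2,\qquad
\sigma_0\sigma_1\sigma_3\sigma_0\sigma_1\sigma_2,
\]
with $e=4,5,6$. They represent the three derived equivalence classes found in~\cite{BHL}.
\end{example}

\subsection{An open question}

Outside Dynkin type we do not have an algorithm for the conjugacy problem in Theorem~\ref{t:main}. A step towards one would be to answer the following.

\begin{quest}
Does the conclusion of Theorem~\ref{t:finite} hold for the cluster category of every acyclic quiver?
\end{quest}

\section{The adjunction formula}\label{s:adjunction}

In this section and the next we keep the setting of Section~\ref{s:cy} and drop the subscript $T$. We write $\cD^{\leq m}$ and $\cD^{\geq m}$ for the standard t-structures. Objects of $\cC=\per E$ are viewed as dg $\gG$-modules by restriction, which is right adjoint to $-\lot_\gG E$. The exact sequence $0\to I\to\gG\to\gL\to0$ gives a natural triangle
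\begin{equation}\label{e:unit}
JM\xrightarrow{\ \varepsilon\ }M\to i_*i^*M\to JM[1].
\end{equation}
Since $I\simeq\tau_{\leq-1}E$, we have $J\cD^{\leq0}\subseteq\cD^{\leq-1}$.

\subsection{Truncations}

The first lemma is a version of Amiot's fundamental domain~\cite{Amiot}.

\begin{lemma}\label{l:fund}
{\ }
\begin{enumerate}
\item Every $X\in\cF_\gG$ is isomorphic to $\tau_{\leq0}\pi X$. For $Y\in\cC$ we have $\tau_{\leq0}Y\in\cF_\gG$, and the canonical map $\pi\tau_{\leq0}Y\to Y$ is invertible. In particular $I\in\cF_\gG[1]$.
\item The objects of $\cD_\fd(\gG)$ are perfect and are annihilated by $\pi$.
\item Let $Y\in\cC$ and $X=\tau_{\leq0}Y$. The map $\Hom(X,X[m])\to\Hom_\cC(Y,Y[m])$ is bijective for $m\leq0$ and injective for $m=1$. Its source vanishes for $m\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $P\in\add\gG$ the unit $P\to\pi P$ is bijective on $H^m$ for $m\leq1$, because $H^1E=0$. By the five lemma, for $X\in\cF_\gG$ the unit $X\to\pi X$ is bijective on $H^m$ for $m\leq0$. As $X\in\cD^{\leq0}$, the unit identifies $X$ with $\tau_{\leq0}\pi X$. Since $\pi\colon\add\gG\to\add T$ is an equivalence, (C1) shows that every $Y\in\cC$ is of the form $\pi X$ with $X\in\cF_\gG$. This gives the second assertion, and $Y=E[-1]$ gives the third.

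(b) By (a), $\tau_{\leq-1}Y\to\tau_{\leq0}Y$ is a map of perfect modules that is inverted by $\pi$. So its cone $H^0Y$ is perfect and annihilated by $\pi$. Every finite-dimensional $\gL$-module has the form $H^0Y$: lift a projective presentation to $\add T$ and take its cone. These modules generate $\cD_\fd(\gG)$.

(c) By (a), $\RHom_\gG(X,Y)\simeq\RHom_E(Y,Y)$. The cone of $\RHom_\gG(X,X)\to\RHom_\gG(X,Y)$ is $\RHom_\gG(X,\tau_{\geq1}Y)$, which lies in $\cD^{\geq1}$. The last assertion holds because $X\in\cF_\gG$.
\end{proof}

In particular $J$ preserves $\per\gG$. We also need a form of Nakayama's lemma.

\begin{lemma}\label{l:nak}
Let $M\in\cD(\gG)$ have cohomology bounded above. If $i^*M=0$, then $M=0$. If $i^*M$ is perfect, then so is $M$.
\end{lemma}
\begin{proof}
If $M\in\cD^{\leq d}$, then $i^*M\in\cD^{\leq d}$ and $H^dM\simeq H^di^*M$. This proves the first claim. For the second, let $d$ be the top degree of $M\neq0$. Choose $P[-d]\to M$ with $P\in\add\gG$, inducing a projective cover of $H^dM$, and let $M'$ be its cone. Then $i^*M'$ is the minimal complex of projectives of $i^*M$ with its top term removed. Induction on the number of non-zero terms finishes the proof.
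\end{proof}

\subsection{The conormal bimodule}

\begin{prop}\label{p:adjunction}
The functor $J$ is fully faithful on $\per\gG$, and $i^*J\simeq\omega i^*$. For each $V\in\cD(\gL)$, the fibre of the counit $i^*i_*V\to V$ is $\omega V[1]$.
\end{prop}
\begin{proof}
Let $W[1]$ be the fibre of the multiplication $\gL\lot_\gG\gL\to\gL$ in the derived category of $\gL$-bimodules. The fibre of the counit is then $V\lot_\gL W[1]$. In the triangle of $\gG$-$\gL$-bimodules
\[
I\lot_\gG\gL\to\gL\to\gL\lot_\gG\gL\to I\lot_\gG\gL[1]
\]
the second map is a section of the multiplication. Hence $W\simeq I\lot_\gG\gL$ as $\gG$-$\gL$-bimodules, and so $i^*JM\simeq i^*M\lot_\gL W$. It remains to prove full faithfulness and that $-\lot_\gL W\simeq\omega$.

Consider the morphisms of $\gG$-bimodules
\[
\RHom_\gG(I,I)\xrightarrow{\ a\ }\RHom_\gG(I,\gG)\xrightarrow{\ b\ }\RHom_\gG(I,E)\xleftarrow{\ \sim\ }\RHom_\gG(\gG,E)=E.
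\]
The last one is invertible because $\pi\gL=0$. Apply Lemma~\ref{l:fund}(c) to $Y=E[-1]$ and recall that $H^1E=0$. We find that $\RHom_\gG(I,I)\in\cD^{\leq0}$ and that $ba$ is bijective on $H^m$ for $m\leq0$. The composite of the left action $\gG\to\RHom_\gG(I,I)$ with $ba$ is the inclusion $\gG\to E$. So the left action is a quasi-isomorphism, which means that $J$ is fully faithful on $\per\gG$.

The cone of $b$ is $\RHom_\gG(I,\tau_{\geq2}E)\in\cD^{\geq3}$, so $b$ is bijective on $H^m$ for $m\leq2$. Also $\RHom_\gG(I,\gG)\in\cD^{\leq2}$, because $I\in\cF_\gG[1]$. Therefore the cone of $a$, which is
\[
\RHom_\gG(I,\gL)\simeq\RHom_\gL(W,\gL),
\]
has cohomology only in degree $2$, where it is the bimodule $H^2E\simeq D\gL$. Thus $\RHom_\gL(W,\gL)\simeq D\gL[-2]$ in the derived category of $\gL$-bimodules. Now $W\simeq i^*I$ is perfect as a right $\gL$-module, so $\RHom_\gL(W,-)\simeq\nu[-2]$. This is an equivalence, and its left adjoint $-\lot_\gL W$ is its inverse $\omega$.
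\end{proof}

Note that $\omega\cD^{\leq0}\subseteq\cD^{\leq-1}$, since $W\in\cD^{\leq-1}$.

\section{Lifting tilting complexes}\label{s:lifting}

\subsection{Existence of lifts}

For an admissible tilting complex $U$, iterating $U[1]\geq\omega U$ gives
\begin{equation}\label{e:powers}
U[j]\geq\omega^jU\qquad(j\geq0).
\end{equation}

\begin{lemma}\label{l:exist}
Every admissible tilting complex $U$ is isomorphic to $i^*X$ for some $X\in\per\gG$.
\end{lemma}
\begin{proof}
We construct a tower $\dots\to X_2\to X_1$ in $\cD(\gG)$ and compatible maps $p_j\colon i^*X_j\to U$, such that the fibre of $p_j$ is $\omega^jU[1]$ and the fibre of $X_{j+1}\to X_j$ is $i_*\omega^jU$. By Proposition~\ref{p:adjunction} we can start with $X_1=i_*U$ and the counit $p_1$.

Suppose that $p_j$ is given, and put $V=\omega^jU[1]$. By~\eqref{e:powers} we have $\Hom(U,V[1])=0$. So there is a map $r\colon i^*X_j\to V$ such that $(p_j,r)\colon i^*X_j\to U\oplus V$ is invertible. Let $r'\colon X_j\to i_*V$ be adjoint to $r$, and let $X_{j+1}$ be the fibre of $r'$. Let $p_{j+1}$ be the composite of $i^*X_{j+1}\to i^*X_j$ and $p_j$. The map $r$ is the composite of $i^*r'$ and the counit $i^*i_*V\to V$, and $p_j$ identifies the fibre of $r$ with $U$. The octahedral axiom and Proposition~\ref{p:adjunction} therefore give a triangle
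\[
i^*X_{j+1}\xrightarrow{\ p_{j+1}\ }U\to\omega V[1]\to i^*X_{j+1}[1].
\]
So the fibre of $p_{j+1}$ is $\omega V=\omega^{j+1}U[1]$, as required.

Choose $c$ with $U\in\cD^{\leq c}$. Then $\omega^jU\in\cD^{\leq c-j}$, so $H^mX_{j+1}\to H^mX_j$ is bijective for $m>c-j$. Let $X$ be the homotopy limit of the tower. Its cohomology is bounded above, and the cone of $X\to X_j$ lies in $\cD^{\leq c-j}$. The map $i^*X\to U$ factors through each $p_j$, so its cone lies in $\cD^{\leq c-j}$ for all $j$. Hence it is invertible, and $X$ is perfect by Lemma~\ref{l:nak}.
\end{proof}

\subsection{Properties of lifts}

In the next three lemmas, $X\in\per\gG$ is any object such that $U=i^*X$ is an admissible tilting complex.

\begin{lemma}\label{l:hom}
Let $N\in\per\gG$ satisfy $U\geq i^*N$. Then $X[1]\geq JN$ and $X\geq N$, and $i^*$ induces a bijection $\Hom(X,N)\to\Hom(U,i^*N)$.
\end{lemma}
\begin{proof}
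We have $U[j]\geq\omega^jU\geq\omega^ji^*N$. So for $j\geq1$ and $m\geq0$,
\[
\Hom(X,i_*i^*J^jN[m])\simeq\Hom(U,\omega^ji^*N[m])=0.
\]
By~\eqref{e:unit}, the map $\Hom(X,J^{j+1}N[m])\to\Hom(X,J^jN[m])$ is then surjective. Its source vanishes for large $j$, since $X$ is perfect and $J\cD^{\leq0}\subseteq\cD^{\leq-1}$. Hence $\Hom(X,JN[m])=0$ for $m\geq0$. By~\eqref{e:unit} again, $\Hom(X,N[m])\simeq\Hom(U,i^*N[m])$ for $m\geq0$.
\end{proof}

\begin{lemma}\label{l:silt}
The object $X$ is an admissible silting object, and $\End(X)\simeq\End(U)$. If $N\in\per\gG$ and $i^*N\simeq i^*X_0$ with $X_0\in\add X$, then $N\simeq X_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:hom} with $N=X$ gives $X\geq X$, $X[1]\geq JX$ and $\End(X)\simeq\End(U)$. The complex $i^*JX\simeq\omega U$ is admissible too, and $\omega U\geq U[2]$. So the same lemma, applied to $JX$ in place of $X$, gives $JX\geq X[2]$.

We show that every $M\in\per\gG$ lies in the thick subcategory generated by $X$. After a shift, $i^*M\in\add U*\dots*\add U[l]$. Take a triangle $U_0\to i^*M\to L[1]$ with $U_0\in\add U$ and $L\in\add U*\dots*\add U[l-1]$, where $L=0$ if $l=0$. By Lemma~\ref{l:hom}, its first map lifts to a map $X_0\to M$ with $X_0\in\add X$. The fibre $M'$ of this lift satisfies $i^*M'\simeq L$. If $l=0$, then $M'=0$ by Lemma~\ref{l:nak}. Otherwise we use induction on $l$.

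Finally, an isomorphism $i^*X_0\to i^*N$ lifts by Lemma~\ref{l:hom}, and the lift is invertible by Lemma~\ref{l:nak}.
\end{proof}

\begin{lemma}\label{l:ct}
The map $\Hom(X,X[m])\to\Hom_\cC(\pi X,\pi X[m])$ is bijective for $m\leq1$.
\end{lemma}
\begin{proof}
Let $j\geq1$ and $m\leq1$. By naturality, precomposition with $\varepsilon\colon J^jX\to J^{j-1}X$ factors as
\[
\Hom(J^{j-1}X,X[m])\xrightarrow{\ J\ }\Hom(J^jX,JX[m])\xrightarrow{\ \varepsilon\circ-\ }\Hom(J^jX,X[m]).
\]
The first map is bijective by Proposition~\ref{p:adjunction}. So is the second, by~\eqref{e:unit}, because for all $l\leq1$ Serre duality and~\eqref{e:powers} give
\[
\Hom(J^jX,i_*U[l])\simeq\Hom(\omega^jU,U[l])\simeq D\Hom(U,\omega^{j-1}U[2-l])=0.
\]
The maps $\pi\varepsilon$ are invertible by Lemma~\ref{l:fund}(b). It therefore suffices to show that
\[
\Hom(J^jX,X[m])\to\Hom_\cC(\pi J^jX,\pi X[m])\simeq\Hom_{\cD(\gG)}(J^jX,\pi X[m])
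\]
is bijective for large $j$. The cone of the unit $X\to\pi X$ has cohomology bounded below, since this holds for $\gG\to E$ and $X$ is perfect. The top degree of $J^jX$ tends to $-\infty$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lift}}

(a) The tilting complex $\gL$ is admissible by (C1), and hence so is $\omega\gL\simeq i^*J\gG$. By Lemma~\ref{l:silt}, $J\gG$ generates $\per\gG$. Together with Proposition~\ref{p:adjunction} this proves (a).

(b) By Lemmas~\ref{l:exist} and~\ref{l:silt}, each admissible tilting complex has a unique lift to $\per\gG$, and this lift is an admissible silting object. Conversely, let $X$ be an admissible silting object and $U=i^*X$. Then $U$ generates $\per\gL$. The exact sequence
\[
\Hom(X,X[m])\to\Hom(U,U[m])\to\Hom(X,JX[m+1])
\]
shows that $U\geq U$. By (a), $JX$ is silting, so $JX\in\cF_X[1]$. Applying $i^*$ gives $\omega U\in\cF_U[1]$. By Lemma~\ref{l:gor}, $U$ is an admissible tilting complex.

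(c) The isomorphisms of endomorphism algebras come from Lemmas~\ref{l:silt} and~\ref{l:ct}. The latter also gives $\Hom(T',T'[1])=0$. Derived equivalent algebras have equally many simple modules, so $T'$ is cluster-tilting by (C2).

Take $X$ cofibrant. Let $A$ be its dg endomorphism algebra, $\gG'=\tau_{\leq0}A$, and $I'$ the kernel of $\gG'\to H^0\gG'$. By Lemma~\ref{l:ct}, the functor $-\otimes_\gG E$ induces a quasi-isomorphism $\gG'\to\gG_{T'}$. Since $X$ is silting, $F=-\lot_{\gG'}X$ is an equivalence $\cD(\gG')\to\cD(\gG)$~\cite{Keller94}.

Let $L$ be the complex of $\gG$-linear maps $X\to X\otimes_\gG I$. It is a dg ideal of $A$, and $A/L$ computes $\REnd(i^*X)$. So $A/L$ has cohomology only in degree $0$, where it agrees with $A$. It follows that both inclusions
\[
I'\supseteq\tau_{\leq-1}L\subseteq L
\]
are quasi-isomorphisms of $\gG'$-bimodules. The evaluation $L\lot_{\gG'}X\to X\otimes_\gG I$ is a morphism of $\gG'$-$\gG$-bimodules. It is invertible, being a counit of the equivalence $F$. Hence
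\begin{equation}\label{e:bimod}
I'\lot_{\gG'}X\simeq X\lot_\gG I
\end{equation}
as bimodules, which gives $FJ_{T'}\simeq J_TF$. \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{s:proofmain}

Let $B$ be a $1$-Gorenstein algebra derived equivalent to $\gL_Q$. By (G1) and Theorem~\ref{t:lift}, $B\simeq\gL_{T'}$ for a cluster-tilting object $T'$ of $\cC_Q$, and there is an equivalence $\per\gG_{T'}\to\per\gG_Q$ that intertwines the Coxeter twists. By Lemma~\ref{l:rigid}, the quiver $Q''$ of $B$ is mutation equivalent to $Q$, and $\gG_{T'}\simeq\gG_{Q''}$. In particular $B\simeq\gL_{Q''}$. With (C1), this proves the last assertion of the theorem. Taking $B=\gL_{Q'}$ shows that (a) implies (c). Clearly (c) implies (b).

Assume (b). The silting object $\gG_{Q'}$ is admissible by Lemma~\ref{l:fund}(a). Put $X=F\gG_{Q'}$. Since $J_QX\simeq FJ_{Q'}\gG_{Q'}$, the silting object $X$ is admissible as well. By Theorem~\ref{t:lift}, $i^*X$ is a tilting complex over $\gL_Q$ with endomorphism algebra $\End(X)\simeq\gL_{Q'}$. This proves (a). \qed

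\begin{remark}\label{r:weak}
The last paragraph uses only that $FJ_{Q'}$ and $J_QF$ agree on the object $\gG_{Q'}$.
\end{remark}

\section{Mutations}\label{s:mutation}

\subsection{Acyclic quivers}

\begin{proof}[Proof of Theorem~\ref{t:rule}(a)]
Let $P\in\add\gG_Q$ and $R_l=t_{l+1}\cdots t_nP$. We prove by descending induction on $l$ that
\begin{itemize}
\item $R_l\in\cD^{\leq0}$ and $H^0R_l$ is supported on $\{1,\dots,l\}$;
\item there is a map $R_l\to P$ whose cone $M_l$ is a module supported on $\{l+1,\dots,n\}$.
\end{itemize}
This is clear for $l=n$. Assume it for some $l\geq1$. For $j>l$ there is no arrow $l\to j$, so by Calabi-Yau duality $\RHom(S_j,S_l)$ is concentrated in degree $1$. The same then holds for $\RHom(M_l,S_l)$. Hence $\RHom(R_l,S_l)$ is concentrated in degree $0$, where it equals $\Hom(H^0R_l,S_l)$. By~\eqref{e:twist}, $R_{l-1}$ is the fibre of the map from $R_l$ to the largest quotient of $H^0R_l$ in $\add S_l$. This quotient contains all composition factors $S_l$ of $H^0R_l$, because $l$ is a source of the full subquiver on $\{1,\dots,l\}$. Both statements follow for $l-1$.

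For $l=0$ they say that $R_0\simeq\tau_{\leq-1}P\simeq J_QP$.
\end{proof}

\subsection{The mutation rule}

We use the notation of Section~\ref{s:twists}. The next lemma is a form of the sign coherence of $g$-vectors.

\begin{lemma}\label{l:sign}
Let $Z\in\cF_X$ be silting, and let $Z_1\to Z_0\to Z$ be a triangle with $Z_0,Z_1\in\add X$ whose first map is radical. If $P_k$ is a summand of $Z_1$, then $Z\in\cF_{X^{(1)}}$. If $P_k$ is a summand of $Z_0$, then $Z\in\cF_{X^{(-1)}}$. Exactly one of these two cases occurs.
\end{lemma}
\begin{proof}
The object $P_k$ occurs in $Z_0\oplus Z_1$ since $Z$ generates. It does not occur in both $Z_0$ and $Z_1$, since $\Hom(Z,Z[1])=0$ \cite[Lemma~2.25]{AI}. In the first case $Z_0\in\add X^{(1)}$. Since $X^{(1)}\geq X[1]$, we get $X^{(1)}\geq Z\geq X[1]\geq X^{(1)}[1]$. In the second case $Z_1\in\add X^{(-1)}$. Since $X\geq X^{(-1)}[1]$, we get $X^{(-1)}\geq X\geq Z\geq X^{(-1)}[1]$.
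\end{proof}

The first case means $\Hom(Z,S_k[1])\neq0$, and the second means $\Hom(Z,S_k)\neq0$.

\begin{proof}[Proof of Theorem~\ref{t:rule}(b)]
Write $J=J_Q$, $J'=J_{\mu_kQ}$, $\gL'=\gL_{\mu_kQ}$, $t=t_k$ and $X'=X^{(1)}$.

The silting object $Z=J^{-1}X[2]$ lies in $\cF_X$, and $i^*Z\simeq D\gL_Q$. So $\Hom(Z,S_k)\neq0$ if and only if $v=1$. By Lemma~\ref{l:sign} and~\eqref{e:square}, $t^vZ\in\cF_{X'}$, that is, $X'[1]\in\cF_{t^vZ}$. Applying $Jt^{-v}[-2]$ gives
\[
Jt^{-v}X'[-1]\in\cF_X.
\]
The silting object $Y=J'X'[-1]$ lies in $\cF_{X'}$. By Theorem~\ref{t:lift}(a) for $\mu_kQ$,
\[
\Hom(Y,S'_k[1])\simeq\Hom_{\cD(\gL')}(\nu^{-1}\gL',S'_k)\simeq D\Hom(S'_k,\gL').
\]
Lemma~\ref{l:sign}, applied to $X'$, shows that $Y\in\cF_X$ if $u=0$ and $Y\in\cF_{X^{(2)}}$ if $u=1$. Thus
\[
t^{-u}J'X'[-1]\in\cF_X.
\]
For a summand $N$ of $X'$, the objects $Jt^{-v}N[-1]$ and $t^{-u}J'N[-1]$ therefore both lie in $\cF_X$. By~\eqref{e:twist} and~\eqref{e:unit}, both have image $\pi N[-1]$ in $\cC_Q$. So they are isomorphic by Lemma~\ref{l:fund}(a). This proves $J'\equiv t^uJt^{-v}$.

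The simple $S'_j$ is characterized as the object whose $\RHom$ from the $j$-th summand of $X'$ is $K$, and whose $\RHom$ from the other summands is zero. The $k$-th summand of $X'$ is the cone of $P_k\to\bigoplus_{j\to k}P_j$. Hence $S'_k=S_k[1]$, and $S'_j=S_j$ if $j\neq k$ and there is no arrow $j\to k$. If there is such an arrow, then there is none from $k$ to $j$. So $S_j$ is the $j$-th simple of $X^{(-1)}$, and $S'_j=tS_j$ by~\eqref{e:square}. The rule for $t'_j$ now follows from~\eqref{e:twist}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:good}}

We detect the exponent sum by a determinant, using an extra grading. A \emph{weighting} of $Q$ is a non-positive dg algebra $\gG$ with an additional $\bZ$-grading by \emph{weights}, preserved by the differential, such that
\begin{itemize}
\item after forgetting the weights, $\gG$ is quasi-isomorphic to $\gG_Q$;
\item for each weighted dg module $S$ whose underlying object is $3$-spherical in $\cD_\fd(\gG)$, the space $\Ext^3(S,S)$ has weight $-1$.
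\end{itemize}
If $Q$ is acyclic, give its arrows weight $0$, and give the dual arrows and the loops of $\gG_Q$ weight $1$. The Calabi-Yau duality then shifts weights by one~\cite{Keller11,IQ}, so this is a weighting.

For any weighting, the primitive idempotents of $H^0\gG$ can be chosen of weight $0$ and its radical is homogeneous. So the $P_j$, the $S_j$ and the silting mutations of $\gG$ lift to weighted modules. If a weighted perfect module $X$ is silting after forgetting the weights, then $\tau_{\leq0}\REnd(X)$ is weighted and has an equivalent weighted derived category. Hence it again satisfies the second condition. Thus a weighting of $Q$ induces one of $\mu_kQ$, and every quiver of acyclic type has a weighting.

The Grothendieck group of weighted perfect modules is free over $\bZ[q^{\pm1}]$ on the classes $[P_j]$, where $q$ raises weights by one \cite[Theorem~2.27]{AI}. The functors $J_Q$ and $t_k$ are defined on weighted modules, and they act linearly on this group.

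\begin{lemma}\label{l:det}
For every weighting of an acyclic quiver $Q$ with $n$ vertices, $\det J_Q=q^n$. For every weighting of any $Q$, and the induced weighting of $\mu_kQ$, we have $\det J_{\mu_kQ}=q^{u-v}\det J_Q$.
\end{lemma}
\begin{proof}
By~\eqref{e:twist}, $[t_kM]=[M]-\lambda(M)[S_k]$, where $\lambda(M)$ is the weighted Euler characteristic of $D\RHom(M,S_k)$. The form $\lambda$ is linear and $\lambda(S_k)=1-q$. So $\det t_k=1-\lambda(S_k)=q$.

It now suffices to check that the isomorphisms $J_QP_j\simeq t_1\cdots t_nP_j$ and $J_{\mu_kQ}t_k^vP_j\simeq t_k^uJ_QP_j$ from Theorem~\ref{t:rule} hold with weights. The objects involved have local endomorphism rings, so some homogeneous component of an isomorphism is again an isomorphism. The two sides thus agree up to a shift of weights. Each functor involved has a natural map to the identity whose cones on perfect objects lie in $\cD_\fd$. So for $m\ll0$, the $m$-th cohomology of either side is $H^mP_j$ as a weighted space. These spaces are finite-dimensional, and infinitely many of them are non-zero since $\pi P_j\neq0$. Hence the shift is zero.
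\end{proof}

Fix a sequence of mutations from $Q$ to an acyclic quiver. By the lemma, every weighting of $Q$ has $\det J_Q=q^{e(Q)}$, where $e(Q)$ is computed from the numbers $u,v$ along the sequence. So $e(Q)$ depends neither on the weighting nor on the sequence. It obeys the stated recursion, and uniqueness is clear.

Let $U$ be a tilting complex over $\gL_Q$ with endomorphism algebra $\gL_{Q'}$. Choose a weighting $\gG$ of $Q$; it makes $\gL_Q$ a graded algebra. A tilting complex over a graded finite-dimensional algebra is isomorphic to a complex of graded projective modules~\cite{Rouquier}, so we may take $U$ weighted. The bimodule $W$ from the proof of Proposition~\ref{p:adjunction} is weighted, and we define $\omega$ on weighted complexes as $-\lot_{\gL_Q}W$. The construction in Lemma~\ref{l:exist} can then be carried out in the weighted derived categories: its obstructions lie in the weight $0$ parts of the spaces $\Hom(U,\omega^jU[2])$, which vanish. It produces a weighted perfect lift $X$ of $U$. By Theorem~\ref{t:lift}(c) and Lemma~\ref{l:rigid}, $\tau_{\leq0}\REnd(X)$ is a weighting of $Q'$. The maps that give~\eqref{e:bimod} preserve weights. So $J_{Q'}$ and $J_Q$ act by conjugate matrices, and $e(Q')=e(Q)$.

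This also shows that (a) implies (b). If $u=v=0$, then $J_{\mu_kQ}\equiv J_Q$, so $X^{(1)}$ is admissible for $J_Q$. If $u=v=1$, then $J_Q\equiv t_k^{-1}J_{\mu_kQ}t_k$, so $X^{(-1)}=t_k^{-1}X^{(1)}$ is admissible for $J_Q$. By Theorem~\ref{t:lift} and (G2), the complex $i^*X^{(1)}$, respectively $i^*X^{(-1)}$, is tilting with endomorphism algebra $\gL_{\mu_kQ}$. Thus (b) implies (c). Finally, (c) implies (a) by definition. \qed

\section{Finite type and braids}\label{s:finite}

\subsection{Proof of Theorem~\ref{t:finite}}

Let $\gL=\gL_T$.

\begin{lemma}\label{l:cartan}
Let $U\in\cF_\gL$ be the silting complex attached to $T'$ by \emph{(C2)}. Then $T\rightsquigarrow T'$ if and only if $U$ is an admissible tilting complex. In that case $\End(U)\simeq\gL_{T'}$.
\end{lemma}
\begin{proof}
We have $U=i^*X$ for $X=\tau_{\leq0}T'\in\cF_\gG$, and $\End(X)\simeq\gL_{T'}$ by Lemma~\ref{l:fund}. The matrix $G_{T,T'}C_TG_{T,T'}^{\mathrm{tr}}$ records the Euler form on the summands of $U$. If $U$ is admissible, it equals $C_{T'}$ by Lemma~\ref{l:silt}.

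Conversely, assume $T\rightsquigarrow T'$. Summing all matrix entries gives
\[
\dim\End(X)=\dim\End(U)-\dim\Hom(U,U[-1]).
\]
Since $JX\in\cD^{\leq-1}$ and $X\in\cF_\gG$, we have $\Hom(X,JX[1])=0$. So $\End(X)\to\End(U)$ is surjective. The equality forces this map to be bijective and $\Hom(U,U[-1])$ to vanish. Thus $U$ is tilting with endomorphism algebra $\gL_{T'}$, which is $1$-Gorenstein.
\end{proof}

The next argument is modelled on the convexity theorem of El-Rifai and Morton for conjugate braids~\cite{EM}.

\begin{lemma}\label{l:convex}
Suppose that $\cC$ has finitely many cluster-tilting objects. Let $U$ be an admissible tilting complex with $\gL\geq U\geq\gL[m]$, where $m\geq1$. Then there is an admissible $V\in\cF_\gL$ with $V\geq U\geq V[m-1]$.
\end{lemma}
\begin{proof}
For a silting complex $Z$ put $\cA_Z=\{Y\in\cD^b(\gL):Z\geq Y\}$. Let $\cT$ be the smallest torsion class containing $H^0U$. By (C2) and~\cite{DIJ}, all torsion classes of $\gL$-modules are functorially finite. So by~\cite{AIR} there is a silting $V\in\cF_\gL$ with $\cA_V=\{Y\in\cD^{\leq0}:H^0Y\in\cT\}$. In particular $V\geq U$ and $V\geq\gL[1]$.

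We claim that $Z\geq V$ for every silting $Z$ with $Z\geq U$ and $Z\geq\gL[1]$. Indeed, $\cA_Z$ is closed under extensions and contains $\cD^{\leq-1}$ and $U$. So the modules in $\cA_Z$ form a torsion class containing $H^0U$, and $\cA_Z\supseteq\cA_V\ni V$.

A silting complex $Z$ is admissible exactly when $\Phi Z\geq Z$ for both $\Phi=\omega^{-1}[1]$ and $\Phi=\omega[-2]$. For either of them, $\Phi V\geq\Phi U\geq U$ and $\Phi V\geq\Phi\gL[1]\geq\gL[1]$. The claim gives $\Phi V\geq V$, so $V$ is admissible. The claim also applies to $Z=U[1-m]$, and gives $U\geq V[m-1]$.
\end{proof}

By Lemma~\ref{l:cartan}, a chain as in the theorem yields a derived equivalence. Conversely, let $B=\End(U)$ with $U$ admissible. After a shift, $\gL\geq U\geq\gL[m]$ for some $m\geq0$. If $m=0$, then $U\simeq\gL$. Otherwise take $V$ as in Lemma~\ref{l:convex}. It corresponds to some $T'$ with $T\rightsquigarrow T'$ and $\End(V)\simeq\gL_{T'}$. The derived equivalence given by $V$ sends $U$ to an admissible $U'$ with $\gL_{T'}\geq U'\geq\gL_{T'}[m-1]$. Induction on $m$ completes the proof. \qed

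\subsection{Proof of Theorem~\ref{t:dynkin}}\label{s:braids}

All orientations of $\Delta$ are related by mutations at sources, and by Theorem~\ref{t:rule}(b) these do not change the twists $t_j$. So we may identify all the categories $\per\gG_Q$ with $\per\gG_{Q_0}$ for a bipartite orientation $Q_0$. We use the following results. Those of~\cite{QW,KQ} are stated there for hearts in $\cD_\fd(\gG_{Q_0})$, which correspond bijectively to silting objects by~\cite{AMY}.
\begin{itemize}
\item[(B1)] Every silting object of $\per\gG_{Q_0}$ is reachable, since this category is silting-discrete~\cite{AMY}.
\item[(B2)] The assignment $\sigma_j\mapsto t_j$ defines a free action of $\Br_\Delta$ on the silting objects~\cite{QW}.
\item[(B3)] Two silting objects lie in the same orbit if and only if they have the same image in $\cC_{Q_0}$. This is due to Keller and Nicol\'as; see~\cite{KQ}.
\end{itemize}
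By (B1), $\equiv$ is a congruence on the group of autoequivalences, so $\cG$ is a group. A product of twists does not change the image of an object in $\cC_{Q_0}$. If it fixes $\gG_{Q_0}$, it therefore fixes each $P_j$. Hence (B2) gives an embedding $\Br_\Delta\subseteq\cG$. By Theorem~\ref{t:rule}, the class of $J_Q$ in $\cG$ is $\beta_Q$.

\begin{lemma}\label{l:group}
The group $\cG$ is generated by $\Br_\Delta$, the shift and $\Aut(Q_0)$.
\end{lemma}
\begin{proof}
An autoequivalence $g$ preserves $\cD_\fd$, which consists of the objects $M$ with $\bigoplus_m\Hom(N,M[m])$ finite-dimensional for all perfect $N$. So $g$ acts on $\cC_{Q_0}$ and on its Auslander-Reiten quiver, and this action lifts to the universal cover $\bZ\Delta$. The automorphism group of $\bZ\Delta$ is generated by $\tau$ and $\Aut(Q_0)$, except in type $A_{2l}$~\cite{Riedtmann}. In type $A_{2l}$ it is generated by a square root of $\tau$, of which the shift is an odd power. In $\cC_{Q_0}$ we have $\tau=[1]$. So after composing $g$ with a shift and a quiver automorphism, we may assume that it fixes each indecomposable object of $\cC_{Q_0}$. By (B3), $g\gG_{Q_0}\simeq b\gG_{Q_0}$ for some $b\in\Br_\Delta$. Comparing images in $\cC_{Q_0}$ gives $gP_j\simeq bP_j$ for all $j$, that is, $g\equiv b$.
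\end{proof}

(a) By Theorem~\ref{t:main} and Remark~\ref{r:weak}, $\gL_Q$ and $\gL_{Q'}$ are derived equivalent if and only if $\beta_Q$ and $\beta_{Q'}$ are conjugate in $\cG$. The shift is central, and $\Aut(Q_0)$ permutes the $\sigma_j$ in the obvious way. We have $\Aut(Q_0)=\Aut(\Delta)$ except in type $A_{2l}$, where the diagram automorphism acts on $\Br_\Delta$ as conjugation by the half twist. Now (a) follows from Lemma~\ref{l:group}.

(b) We work in $\per\gG_Q$. The centralizer of $\beta_Q$ in $\cG$ permutes the admissible silting objects. Let $g$ be an element of it, and let $f$ be an autoequivalence of $\per\gL_Q$. Call $f$ and $g$ \emph{compatible} if $fi^*$ and $i^*g$ agree on each $P_j$.

We claim that $fi^*$ and $i^*g$ then agree on the summands of every admissible silting object. Suppose that they agree on the summands of an admissible $X$, and let $N$ be a summand of an admissible $Y\in\cF_X$. Then $fi^*N$ and $i^*gN$ lie in $\cF_{fi^*X}$, have no positive self-extensions, and have the same class in the Grothendieck group. So they are isomorphic by \cite[Theorem~5.5]{AIR}. By Lemmas~\ref{l:convex} and~\ref{l:hom}, every admissible silting object is reached from a shift of $\gG_Q$ by finitely many such steps. This proves the claim, and shows that the compatible pairs form a group.

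Given $g$, the complex $i^*g\gG_Q$ is tilting with endomorphism algebra $\End(g\gG_Q)\simeq\gL_Q$. So Rickard's theorem provides a compatible $f$. Given $f$, apply Theorem~\ref{t:lift} and Lemma~\ref{l:rigid} to the admissible tilting complex $f\gL_Q$. This provides an autoequivalence $g$ that commutes with $J_Q$ and is compatible with $f$. By Lemma~\ref{l:silt} the objects $gP_j$, and hence the class of $g$ in $\cG$, are determined by $f$. Thus $f\mapsto g$ is a surjective homomorphism, and $g$ is trivial exactly when $f$ fixes each $i^*P_j$. \qed

\end{document}
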